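\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\Vir}{\mathit{Vir}}
\newcommand{\SVir}{\mathit{SVir}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sect}[1]{\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\claim}[1]{\smallskip{\bf Claim #1.}}
\newcommand{\pf}{\smallskip\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\begin{center}
{\bf AN ELEMENTARY PROOF OF SU'S THEOREMS ON SIMPLE MODULES\\
OVER THE HIGHER RANK SUPER-VIRASORO ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract.}
Su showed that a simple module with finite dimensional weight spaces over a higher rank super-Virasoro algebra belongs to the intermediate series if it is uniformly bounded, and is a generalized highest weight module otherwise. We give a short, self-contained proof, valid in every rank. It assumes no classification of modules, not even over the Virasoro algebra. The main step is a dimension count based on traces on weight spaces.

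\smallskip
\noindent{\bf Keywords:} super-Virasoro algebra, uniformly bounded module, intermediate series, generalized highest weight module, differentiator.
}

\sect{\S1. Introduction}

The simple modules with finite dimensional weight spaces over the Virasoro algebra $\Vir$ are the highest weight modules, the lowest weight modules and the simple modules of the intermediate series. This was conjectured by Kac [1] and proved by Mathieu [2]; Martin and Piard [3] treated the uniformly bounded case independently. Su extended the result to the super-Virasoro algebras [4], to the higher rank Virasoro algebras of Patera and Zassenhaus [5,6], and finally, by an induction resting on [4] and [6], to the higher rank super-Virasoro algebras [7].

Less computational proofs of the results of [6] and [4] were later given by Billig and Futorny [8,9], Cai, Liu and L\"u [10], and Cai and L\"u [11]. They all start from Mathieu's classification and deduce from it that certain quadratic elements, the {\it differentiators}, annihilate uniformly bounded modules. They then construct an $A$-cover and classify the modules with a compatible action of an algebra $A$ of functions. Here we prove the theorems of [7] by showing directly that differentiators vanish. Mathieu's classification, the $A$-cover, the classification of modules with an $A$-action and the induction on the rank are all unnecessary.

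Let $M\subset\C$ be a free $\Z$-module of rank $n\ge1$, and let $s\in\C$ with $2s\in M$. The Lie superalgebra $\SVir[M,s]$ has even basis $L_\mu$ $(\mu\in M)$, $c$ and odd basis $G_\eta$ $(\eta\in s+M)$. The element $c$ is central, and\footnote{In [7] the two central terms are printed with the same sign. The Jacobi identity requires opposite signs.}
\[
\begin{gathered}
{}[L_\mu,L_\nu]=(\nu-\mu)L_{\mu+\nu}+\delta_{\mu+\nu,0}\tfrac1{12}(\mu^3-\mu)c,
\qquad [L_\mu,G_\eta]=(\eta-\tfrac\mu2)G_{\mu+\eta},\\
[G_\eta,G_\zeta]=2L_{\eta+\zeta}-\delta_{\eta+\zeta,0}\tfrac13(\eta^2-\tfrac14)c.
\end{gathered}
\tag{1.1}
\]
We write $\Vir[M]$ for its even part, so that $\Vir=\Vir[\Z]$. Modules $V=V^{(0)}\oplus V^{(1)}$ over $\SVir[M,s]$, and their submodules, are $\Z/2\Z$-graded. A {\it weight module} is a direct sum of finite dimensional eigenspaces $V_\lambda$ of $L_0$. It is {\it uniformly bounded} if $\sup_\lambda\dim V_\lambda<\infty$, and of the {\it intermediate series} if $\dim V^{(i)}_\lambda\le1$ for all $i,\lambda$. On a simple weight module $c$ acts as a scalar, and the weights lie in $(a+M)\cup(a+s+M)$ for some $a\in\C$.

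\stm{Theorem 1.1} {\it Every simple uniformly bounded $\SVir[M,s]$-module is of the intermediate series.}

\medskip
Following [7], call $V$ a {\it generalized highest weight module} if it is generated by a weight vector $v$ such that, for some $\Z$-basis $B$ of $M$,
\[
L_\mu v=G_\eta v=0\quad\text{for all nonzero $\mu,\eta$ whose coordinates in $B$ are all}\ \ge0.
\tag{1.2}
\]
For $n=1$ these are the highest and the lowest weight modules.

\stm{Theorem 1.2} {\it Every simple weight $\SVir[M,s]$-module is of the intermediate series or is a generalized highest weight module.}

\medskip
Besides linear algebra we use three textbook theorems about a finite dimensional complex vector space. An algebra of operators acting irreducibly contains every operator (Burnside). The derived algebra of a solvable Lie algebra of operators consists of nilpotent operators (Lie). A Lie superalgebra of operators whose homogeneous elements are nilpotent generates a nilpotent associative algebra (Engel, in Jacobson's form for weakly closed sets [12, Ch.~II]).

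As far as we know, the direct proof of Lemma 2.2 is new. Several other ingredients are borrowed. The trace recursion (2.4) is the device used by Zhu [13] for vertex algebras, and our calculus of shifts is that of local formal distributions [14]. Differentiators, and the fact that they can be recovered from their products, are due to [8]; we replace the explicit identity used there by a reordering argument. Lemma 2.3 extends a commutator computation found in [10]. In Lemma 2.4 the finiteness argument and the use of the theorems of Lie and Engel follow [8,9,10], but we apply them to a quotient of $V$ instead of a cover. The plan of \S3 for $n\ge2$ is that of [7].

\sect{\S2. Uniformly bounded modules}

In this section we prove Theorem 1.1. We first find differentiators that kill a simple $\Vir$-module (Lemma 2.2). Then we show that such relations spread to all indices (Lemma 2.3) and force the weight spaces to be small (Lemma 2.4).

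Let $\g$ be $\SVir[M,s]$ or $\Vir[M]$. The letters $X,Y$ stand for $L$ or $G$; when $\g=\Vir[M]$, everything odd is to be omitted. For $0\ne h\in M$ there is an embedding
\[
\Vir\to\g,\qquad L_i\mapsto h^{-1}L_{ih}+\delta_{i,0}\tfrac1{24}(h^{-1}-h)c,\qquad c\mapsto hc.
\tag{2.1}
\]
Given the {\it step} $h$, let $x,y,z$ be the commuting operators that add $h$ to the indices $\alpha,\beta,\gamma$ respectively. They apply to the whole expression on their right. In this notation the differentiators are
\[
(x-y)^mX_\alpha Y_\beta=\sum_{i=0}^m(-1)^{m-i}\binom mi X_{\alpha+ih}Y_{\beta+(m-i)h}.
\]
If $\alpha$ and $\beta$ enter an expression only through $\alpha+\beta$, then $x$ and $y$ act on it in the same way. By (1.1),
\[
(x-y)^3[L_\alpha,L_\beta]=\tfrac12h^3\delta_{\alpha+\beta+3h,0}\,c,\qquad (x-y)^4[L_\alpha,L_\beta]=0.
\tag{2.2}
\]
On a module with $c=0$ we have
\[
(x-y)[L_\alpha,X_\beta]=-\kappa hX_{\alpha+\beta+h},\qquad (x-y)^2[X_\alpha,Y_\beta]=0,
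\tag{2.3}
\]
where $\kappa=2$ for $X=L$ and $\kappa=\frac32$ for $X=G$. We put $\Z_+=\{0,1,2,\dots\}$.

\stm{Lemma 2.1} {\it Let $V$ be a weight $\Vir$-module on which $c$ is a scalar, and let $a\in\C$, $k\ge1$. Then $L_k$ is injective on $V_{a+j}$ for all large integers $j$.}

\pf As $a$ is arbitrary, it suffices to consider the spaces $V_{a+jk}$. The elements $e=L_k$, $f=-k^{-2}L_{-k}$ and $[e,f]$ form an $\mathfrak{sl}_2$-triple, and $[e,f]$ acts on $V_{a+jk}$ as $\theta+2j$ for a constant $\theta$. Suppose that $j>|\theta|$, $0\ne v\in V_{a+jk}$ and $ev=0$. Then $ef^iv=i(\theta+2j-i+1)f^{i-1}v$, and the coefficient is nonzero for $1\le i\le j$. So $f^jv$ is a nonzero vector of $V_a$ on which $fe$ acts as $j(\theta+j+1)$. Since $\dim V_a<\infty$, this happens for only finitely many $j$. \qed

\stm{Lemma 2.2} {\it Let $V$ be a simple uniformly bounded $\Vir$-module. There are $m\ge1$ and a step $h=\pm1$ such that $(x-y)^mL_\alpha L_\beta=0$ on $V$ for all $\alpha,\beta\in\Z_+h$.}

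\pf If $\dim V<\infty$, then $L_i=0$ on $V$ for large $i$ and the assertion is clear. Otherwise, using the automorphism $L_i\mapsto-L_{-i}$, $c\mapsto-c$, we may assume that $V_{a+j}\ne0$ for infinitely many $j\in\Z_+$. By Lemma 2.1, $\dim V_{a+j}$ is eventually nondecreasing, hence eventually constant. After shifting $a$, the maps $L_1:V_{a+j}\to V_{a+j+1}$ are bijective for all $j\ge0$. Let $N>0$ be the common dimension.

Let $U_k\subset\End V$ be the span of the products $L_{i_1}\cdots L_{i_l}$ with $i_1+\dots+i_l=k$. An element has {\it length} $\le l$ if it is a combination of products with at most $l$ factors. For $u\in U_0$ put
\[
T_u(j)=\tr(u|V_{a+j}),\qquad j\in\Z_+.
\]

\claim1 {\it If $u\in U_0$ has length $\le l$, then for some $p\ge1$ the function $T_u$ is a polynomial of degree $\le l$ on each residue class modulo $p$.}

\smallskip
We use induction on $l$. For $u=L_0^l$ the trace is $N(a+j)^l$. Any other product of $l$ factors in $U_0$ contains some $L_i$ with $i>0$. Modulo shorter products it equals $L_iw$, with $w\in U_{-i}$ of length $\le l-1$. The trace of $L_iw$ on $V_{a+j+i}$ is the trace of $wL_i$ on $V_{a+j}$, so
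\[
T_{L_iw}(j+i)-T_{L_iw}(j)=T_{[w,L_i]}(j).
\tag{2.4}
\]
Since $[w,L_i]$ has length $\le l-1$, Claim 1 follows by summation.

Let $\tau_u$ be the polynomial that agrees with $T_u$ on $p\Z_+$. It is independent of $p$ and linear in $u$. As $V$ is simple, $U_0$ acts irreducibly on $V_a$. By Burnside's theorem there are $u_1,\dots,u_{N^2}\in U_0$ that restrict to a basis of $\End V_a$. Let $d$ bound their lengths.

\claim2 {\it Let $k\ge1$, and let $u\in U_{-k}$ be a combination of products $L_iL_l$ with $i,l\le1$. If $\tau_{u_qL_ku}=0$ for all $q$, then $u=0$.}

\smallskip
Choose one $p$ for all the functions $T_{u_qu_{q'}}$ and $T_{u_qL_ku}$. The Gram determinant $\det(T_{u_qu_{q'}}(j))$ is a polynomial on $p\Z_+$ and is nonzero at $j=0$. So for all large $j\in p\Z_+$ the $u_q$ restrict to a basis of $\End V_{a+j}$, and the hypothesis gives $L_kuV_{a+j}=0$. By Lemma 2.1, $uV_{a+j}=0$ for infinitely many $j$.

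Next, $\ad L_1$ is nilpotent on each $L_i$ with $i\le1$, hence on $L_1^ku$. This says that some finite difference of the sequence
\[
j\mapsto L_1^{-j}(L_1^ku)L_1^j\in\End V_a,\qquad j\in\Z_+,
\]
is zero. The sequence is thus a polynomial in $j$ with infinitely many zeros, so it vanishes. Hence $uV_{a+j}=0$ for all $j\ge k$.

Suppose that $u\ne0$. By simplicity there are products $w,w'$ of the $L_i$ such that $wuw'$ lies in $U_0$ and is nonzero on $V_a$. Then for some $q$ the function $T_{u_qwuw'}$ is nonzero at $0$, although it vanishes for all large $j$. This contradicts Claim 1 and proves Claim 2.

\smallskip
Now take $h=-1$, and define a linear map $\pi:\C[x,y]\to\End V$ by $\pi(x^iy^l)=L_{1-i}L_{1-l}$. Then
\[
[L_1,\pi(f)]=-\pi\big((\partial_x+\partial_y)f\big).
\tag{2.5}
\]
Let $E_k\subset U_{2-k}$ be the image of the homogeneous polynomials of degree $k$. For $k\ge3$ the linear map $u\mapsto(\tau_{u_qL_{k-2}u})_q$ is injective on $E_k$ by Claim 2. Its components have degree $\le d+3$ by Claim 1. Therefore
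\[
\dim E_k\le N^2(d+4),
\]
a bound independent of $k$. By (2.5), $\ad L_1$ maps $E_{k+1}$ onto $E_k$. So there is $m\ge1$ such that $\ad L_1$ is injective on $E_k$ for all $k\ge m$. Since $\partial_x+\partial_y$ commutes with multiplication by $x-y$, induction on $\deg f$ in (2.5) gives $\pi((x-y)^mf)=0$ for every homogeneous $f$. Thus $(x-y)^mL_\alpha L_\beta=0$ for all $\alpha,\beta\le1$. \qed

\stm{Lemma 2.3} {\it Let $V$ be a $\g$-module on which $c$ is a scalar, and fix a step $h$. Suppose that $(x-y)^mL_\alpha L_\beta=0$ on $V$ for all $\alpha,\beta\in\Z_+h$. Then $c=0$, and $(x-y)^{m+4}X_\alpha Y_\beta=0$ on $V$ for all $X,Y,\alpha,\beta$.}

\pf Bracketing with $X_\gamma$ gives
\[
(x-y)^m\big([L_\alpha,X_\gamma]L_\beta+L_\alpha[L_\beta,X_\gamma]\big)=0
\qquad(\alpha,\beta\in\Z_+h,\ \gamma\text{ arbitrary}).
\tag{2.6}
\]
Take $X=L$ and apply $(x-z)^3(y-z)^4$. By (2.2) the second term disappears, and the first gives $c\,(x-y)^{m+4}\delta_{\alpha+\gamma+3h,0}L_\beta=0$. At $\alpha=0$, $\gamma=-3h$ this reads $cL_{\beta+(m+4)h}=0$. So for infinitely many $\mu$,
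\[
0=c[L_\mu,L_{-\mu}]=-2\mu cL_0+\tfrac1{12}(\mu^3-\mu)c^2,
\]
and hence $c=0$.

Now apply $(x-z)(y-z)^2$ to (2.6). By (2.3) we obtain $(x-y)^{m+2}X_{\alpha+\gamma+h}L_\beta=0$. Thus $(x-y)^{m+2}X_\alpha L_\beta=0$ for all $\alpha$ and all $\beta\in\Z_+h$. Bracket this with $Y_\gamma$:
\[
(x-y)^{m+2}\big([X_\alpha,Y_\gamma]L_\beta+X_\alpha[L_\beta,Y_\gamma]\big)=0.
\]
Applying $(x-z)^2(y-z)$ gives $(x-y)^{m+4}X_\alpha Y_{\beta+\gamma+h}=0$, where $\gamma$ is arbitrary. \qed

\stm{Lemma 2.4} {\it Let $V$ be a simple weight $\g$-module with $c=0$. Suppose that $(x-y)^mL_\alpha X_\beta=0$ on $V$ for all $X,\alpha,\beta$ and every step $h$ in a $\Z$-basis of $M$.

{\rm(i)} If $\g=\Vir[M]$, there are $b\in\C$ and a linear form $\phi$ on $V$, injective on each weight space, such that $\phi L_\mu=\phi(L_0+b\mu)$ for all $\mu\in M$.

{\rm(ii)} If $\g=\SVir[M,s]$, then $V$ is of the intermediate series.}

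\pf If $V=V_0$, then all generators with nonzero index act as zero. So do $L_0$ and, if present, $G_0=-\frac2{3\mu}[L_\mu,G_{-\mu}]$. Then $\dim V=1$ and the lemma is clear. Assume from now on that $V\ne V_0$, and omit $c$.

Let $A$ be the group algebra of $M$, with basis $t^\mu$ and derivation $\partial t^\mu=\mu t^\mu$. Let $I$ be the ideal spanned by the $t^\mu-1$. Define $L(f),G(f)$ linearly in $f\in A$ by $L(t^\mu)=L_\mu$ and $G(t^\mu)=G_{s+\mu}$. Then (1.1) becomes
\[
\begin{gathered}
{}[L(f),L(g)]=L(f\partial g-g\partial f),\qquad
[L(f),G(g)]=G(f\partial g+sfg-\tfrac12g\partial f),\\
[G(f),G(g)]=2L(t^{2s}fg).
\end{gathered}
\]
The spaces $\g_i=L(I^i)+G(I^i)$ therefore satisfy $[\g_i,\g_j]\subset\g_{i+j-1}$. Put $k=nm$. Then
\[
Q=V/\g_kV
\]
is a module over the finite dimensional Lie superalgebra $\g_1/\g_k$.

\claim1 {\it $0<\dim Q<\infty$.}

\smallskip
Take a weight $\lambda\ne0$. Define $\Theta:V\to V_\lambda$ to be $L_{\lambda-\nu}$ on $V_\nu$ if $\lambda-\nu\in M$, and zero on the other weight spaces. The ideal $I^k$ lies in the ideal generated by the $(t^h-1)^m$, with $h$ in the given basis. So $\g_k$ lies in the span of the elements $u=(y-1)^mX_\beta$ with these steps. For $v\in V_\nu$ put $\alpha=\lambda-\nu-\beta-mh$. If $\alpha\notin M$, then $\Theta(uv)=0$ by definition. If $\alpha\in M$, then $\Theta(uv)=(y-x)^mL_\alpha X_\beta v=0$. Thus $\Theta$ factors through $Q$. It acts on $V_\lambda$ as the scalar $\lambda$, so $Q\ne0$.

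Choose a finite set $D\subset M$ such that the $t^\mu$, $\mu\in D$, span $A/I^k$. For any $\nu\in M$ the $t^{\mu-\nu}$, $\mu\in D$, also span it. So $L_0$ is a combination of the $L_{\mu-\nu}$, $\mu\in D$, modulo $\g_k$. Hence, if $a+\nu\ne0$,
\[
V_{a+\nu}=L_0V_{a+\nu}\subset\sum_{\mu\in D}V_{a+\mu}+\g_kV.
\]
The weights of $V$ lie in at most two cosets $a+M$. So $Q$ is spanned by the images of finitely many weight spaces, which proves Claim 1.

\claim2 {\it There are $b\in\C$ and a nonzero linear form $\phi$ on $V$, vanishing on $V^{(0)}$ or on $V^{(1)}$, such that $\phi L_\mu=\phi(L_0+b\mu)$ for all $\mu$, and $\phi G_\eta$ is independent of $\eta$.}

\smallskip
Define a linear form $\varepsilon$ on $I$ by $\varepsilon(t^\mu-1)=\mu$, and let $J$ be its kernel. Then $\partial f\equiv\varepsilon(f)$ modulo $I$, and $J\supset I^2$. For $f,g\in I$,
\[
\begin{gathered}
{}[L(f),L(g)]\equiv L\big(\varepsilon(g)f-\varepsilon(f)g\big)\pmod{L(I^2)},\\
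[L(f),L(t^\mu g)]-[L(t^\mu f),L(g)]=2\mu L(t^\mu fg).
\end{gathered}
\]
These formulas show that $[L(I),L(I)]=L(J)$ and $[L(J),L(J)]\subset L(I^2)$. Since also $[L(I^i),L(I^i)]\subset L(I^{2i-1})$, the Lie algebra $L(I)/L(I^k)$ is solvable. By Lie's theorem, $L(J)$ acts nilpotently on $Q$. So does $G(f)$ for $f\in I$, because $G(f)^2=L(t^{2s}f^2)\in L(J)$.

Now $\mathfrak n=L(J)+G(I)$ is an ideal of codimension one in $\g_1$, and Engel's theorem gives $\mathfrak nQ\ne Q$. Let $\phi$ be a homogeneous eigenvector of $\g_1/\mathfrak n$ in $(Q/\mathfrak nQ)^*$. For some $b$ we have $\phi L(f)=b\varepsilon(f)\phi$ and $\phi G(f)=0$ for all $f\in I$. Taking $f=t^\mu-1$ proves Claim 2.

\smallskip
In case (i), the weight vectors killed by $\phi$ span a proper submodule, which must be zero. In case (ii), put $\psi=\phi G_\eta$. For every $\eta$,
\[
\phi G_\eta=\psi,\qquad \psi G_\eta=\phi G_\eta^2=\phi L_{2\eta}=\phi(L_0+2b\eta).
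\]
So the weight vectors killed by both $\phi$ and $\psi$ span a proper graded subspace that is stable under all $G_\eta$. The $G_\eta$ generate $\g$ modulo $c$, so this subspace is a submodule, and it is zero. One of $\phi,\psi$ vanishes on $V^{(0)}$ and the other on $V^{(1)}$. Hence each $V^{(i)}_\lambda$ embeds in $\C$. \qed

\stm{Corollary 2.5} {\it Let $S$ be a simple uniformly bounded $\Vir$-module with weights in $a+\Z$. Then $c=0$ on $S$, and $(x-y)^3L_\alpha L_\beta=0$ on $S$ for all $\alpha,\beta$, with step $1$. Moreover one of $0,a,a+1$ is a weight of $S$.}

\pf By Lemmas 2.2 and 2.3, $c=0$ and Lemma 2.4(i) applies. For $v\in S_\lambda$,
\[
\phi(L_\alpha L_\beta v)=(\lambda+\beta+b\alpha)(\lambda+b\beta)\phi(v).
\]
This is a polynomial of degree $\le2$ in $\alpha,\beta$. So $\phi$ kills the weight vector $(x-y)^3L_\alpha L_\beta v$, which is therefore zero. If $\lambda\ne0$ and $v\ne0$, then $\phi(L_\mu v)=(\lambda+b\mu)\phi(v)$ vanishes for at most one $\mu$. In that case $a$ or $a+1$ is a weight. \qed

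\stm{Proof of Theorem 1.1}
Let $V$ be a simple $\SVir[M,s]$-module with $\dim V_\lambda\le N$ for all $\lambda$. Fix any step $h$, and regard $V$ as a $\Vir$-module through (2.1). Every nonzero weight module has a simple subquotient, so $c=0$ on $V$ by Corollary 2.5.

The $\Vir$-module $V$ is a direct sum of submodules $W$, each with weights in one coset $a+\Z$. By Corollary 2.5, every nonzero subquotient of $W$ has one of the weights $0,a,a+1$. So $W$ has a composition series of length at most $r=3N$, and the differentiators of order $3$ kill each factor. Any product of $r$ of them therefore kills $V$. Letting $x_i,y_i$ shift $\alpha_i,\beta_i\in\Z h$, we have
\[
\prod_{i=1}^r(x_i-y_i)^3\cdot L_{\alpha_1}L_{\beta_1}\cdots L_{\alpha_r}L_{\beta_r}=0.
\]
This remains true with the first product replaced by its multiple $F=\prod_{i,j=1}^r(x_i-y_j)^3$. By (2.3), $F$ kills any product containing $[L_{\alpha_i},L_{\beta_j}]$ as a factor. We may thus move each $L_{\alpha_i}$ past each $L_{\beta_j}$:
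\[
F\cdot L_{\alpha_1}\cdots L_{\alpha_r}L_{\beta_1}\cdots L_{\beta_r}=0.
\]
Since $F$ is symmetric in the $x_i$ and in the $y_j$, the same holds with the $L_{\alpha_i}$ in any order and the $L_{\beta_j}$ in any order. Consequently
\[
F\cdot[\cdots[L_{\alpha_1},L_{\alpha_2}],\dots,L_{\alpha_r}]\;[\cdots[L_{\beta_1},L_{\beta_2}],\dots,L_{\beta_r}]=0.
\]
Apply $\prod_{i=2}^r(x_1-x_i)(y_1-y_i)$. By (2.3), the two iterated brackets become $(-2h)^{r-1}L_\alpha$ and $(-2h)^{r-1}L_\beta$, where $\alpha=\sum\alpha_i+(r-1)h$ and $\beta=\sum\beta_j+(r-1)h$. Every $x_i$ now acts as $x$ and every $y_j$ as $y$. Hence
\[
(x-y)^{3r^2}L_\alpha L_\beta=0\qquad\text{for all }\alpha,\beta\in\Z h.
\]
As $h$ was arbitrary, Lemma 2.3 gives the hypothesis of Lemma 2.4 with $m=3r^2+4$. Lemma 2.4(ii) completes the proof. \qed

\sect{\S3. Generalized highest weight modules}

In this section we prove Theorem 1.2. By Theorem 1.1 we may assume that $V$ is a simple weight $\SVir[M,s]$-module that is not uniformly bounded. We find a vector killed by all generators far out in a cone, and then treat $n=1$ and $n\ge2$ separately. Using a $\Z$-basis, identify $M$ with $\Z^n\subset\R^n$, so that $s+M\subset\frac12\Z^n$. Let $\|\cdot\|$ be the maximum norm on $\R^n$.

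\stm{Lemma 3.1} {\it There are a weight vector $v\ne0$, even or odd, an element $0\ne w\in M$ and $\rho_0>0$ such that $X_\gamma v=0$ whenever $\|\gamma-\rho w\|\le\rho/2$ for some real $\rho\ge\rho_0$.}

\pf Choose $a$ such that the dimensions of the $V_{a-\mu}$, $\mu\in M$, are unbounded. Put $E=\{0,1\}^n$, and take $\mu$ with $\|\mu\|\ge3$ and
\[
\dim V_{a-\mu}>\dim V_{a+s}+\sum_{e\in E}\dim V_{a+e}.
\]
Then some nonzero $v\in V_{a-\mu}$, even or odd, is killed by $G_{\mu+s}$ and by all $L_q$ with $q\in\mu+E$.

Let $k\ge2$ and $\nu\in k\mu+\{1,\dots,k-1\}^n$. Write $\nu=q_1+\dots+q_k$ with $q_i\in\mu+E$. The $q_i$ are not all equal, so we may assume $q_1\ne q_2$. A sum of two or more of them is neither $0$ nor in $\mu+E$, as one sees from a coordinate of $\mu$ of absolute value $\ge3$. Hence $[\cdots[L_{q_1},L_{q_2}],\dots,L_{q_k}]$ is a nonzero multiple of $L_\nu$, and $L_\nu v=0$. Taking $k=2j$ and $w=2\mu+(1,\dots,1)$, we get
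\[
L_\nu v=0\quad\text{if $\nu\in M$ and $\|\nu-jw\|<j$ for some integer $j\ge1$.}
\tag{3.1}
\]

Put $\eta=\mu+s$. Suppose that $\|\gamma-\rho w\|\le\rho/2$, and let $j$ be the integer part of $\rho$. If $\rho$ is large, then
\[
\|\gamma-jw\|,\ \|\gamma-\eta-jw\|\le\rho/2+\|w\|+\|\eta\|<j,
\]
and $\gamma\ne3\eta$ because $\|\gamma\|\ge\rho/2$. For $\gamma\in M$, (3.1) gives $L_\gamma v=0$. For $\gamma\in s+M$, it gives $\frac12(3\eta-\gamma)G_\gamma v=[L_{\gamma-\eta},G_\eta]v=0$. \qed

\stm{Lemma 3.2} {\it If $n=1$, then $V$ is a generalized highest weight module.}

\pf Take $v\in V_\lambda$ and $w$ from Lemma 3.1. Write $M=\Z d$, with $w$ a positive multiple of $d$. There is an integer $k\ge1$ such that $X_\gamma v=0$ whenever $\gamma/d\ge k$. These $X_\gamma$ span an ideal of the subalgebra $\g_+$ spanned by all $X_\gamma$ with $\gamma/d>0$. So they kill the $\g_+$-module $W$ generated by $v$; in particular $L_{kd}W=0$.

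The weights of $W$ have the form $\lambda+jd/2$ with $j\in\Z_+$. By Lemma 2.1, applied through (2.1) with $h=d$, only finitely many $j$ occur. A nonzero even or odd weight vector of $W$ with the largest $j$ is killed by $\g_+$, and it generates $V$. This is (1.2) with $B=\{d\}$. \qed

\stm{Lemma 3.3} {\it If $n\ge2$, then $V$ is a generalized highest weight module.}

\pf Take $v,w,\rho_0$ from Lemma 3.1, and a $\Z$-basis $e_1,\dots,e_n$ of $M$ with $w\in\Z e_1$. Put $f_1=e_1+e_2$ and $f_i=e_i$ for $i\ge2$. Choose an integer $k\ge2\max(\rho_0,\|f_1\|,\dots,\|f_n\|)$, and let $d_i=kw+f_i$. The $\Z$-span of the $d_i$ contains $d_1-d_2=e_1$, hence $w$, hence every $e_i$. So $B=\{d_1,\dots,d_n\}$ is a $\Z$-basis of $M$.

Let $\gamma=\sum m_id_i\ne0$ with all $m_i\in\frac12\Z_+$, and put $\rho=k\sum m_i$. Then $\rho\ge k/2\ge\rho_0$ and $\|\gamma-\rho w\|=\|\sum m_if_i\|\le\rho/2$. By Lemma 3.1, $v$ satisfies (1.2), and it generates $V$ by simplicity. \qed

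\medskip
Lemmas 3.2 and 3.3 complete the proof of Theorem 1.2.

\sect{References}

{\small
\begin{enumerate}\setlength{\itemsep}{1pt}
\item Kac, V.~G.: Some problems on infinite dimensional Lie algebras and their representations, in: {\sl Lect. Notes in Math.} {\bf933}, Springer, 1982, 117--126.
\item Mathieu, O.: Classification of Harish-Chandra modules over the Virasoro Lie algebra, {\sl Invent. Math.} {\bf107} (1992), 225--234.
\item Martin, C., Piard, A.: Indecomposable modules over the Virasoro Lie algebra and a conjecture of V.~Kac, {\sl Comm. Math. Phys.} {\bf137} (1991), 109--132.
\item Su, Y.: Classification of Harish-Chandra modules over the super-Virasoro algebras, {\sl Comm. Alg.} {\bf23} (1995), 3653--3675.
\item Patera, J., Zassenhaus, H.: The higher rank Virasoro algebras, {\sl Comm. Math. Phys.} {\bf136} (1991), 1--14.
\item Su, Y.: Simple modules over the high rank Virasoro algebras, {\sl Comm. Alg.} {\bf29} (2001), 2067--2080.
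\item Su, Y.: Simple modules over the higher rank super-Virasoro algebras, {\sl Lett. Math. Phys.} {\bf53} (2000), 263--272; arXiv:math/0304037.
\item Billig, Y., Futorny, V.: Classification of simple $W_n$-modules with finite-dimensional weight spaces, arXiv:1304.5458.
\item Billig, Y., Futorny, V.: Classification of simple cuspidal modules for solenoidal Lie algebras, arXiv:1306.5478.
\item Cai, Y., Liu, D., L\"u, R.: Classification of simple Harish-Chandra modules over the $N=1$ Ramond algebra, {\sl J. Algebra} {\bf567} (2021), 114--127.
\item Cai, Y., L\"u, R.: Classification of simple Harish-Chandra modules over the Neveu-Schwarz algebra and its contact subalgebra, arXiv:2010.00322.
\item Jacobson, N.: {\sl Lie Algebras}, Interscience, New York, 1962.
\item Zhu, Y.: Modular invariance of characters of vertex operator algebras, {\sl J. Amer. Math. Soc.} {\bf9} (1996), 237--302.
\item Kac, V.~G.: {\sl Vertex Algebras for Beginners}, 2nd ed., Amer. Math. Soc., Providence, 1998.
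\end{enumerate}
}

\end{document}
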